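# Unique strong extenders from a single comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main results of Apter, Cummings and Hamkins on singular cardinals and strong extenders. Their two uniqueness theorems follow from one minimal model and one comparison, which is proved in full. Only basic facts about extender ultrapowers are quoted. The proof works from optimal hypotheses, and it also answers their question about a model with exactly two witnesses.

## 1. Introduction

Let $\kappa<\mu=|V_\mu|$. A *witness* for $(\kappa,\mu)$ is a short $(\kappa,\mu)$-extender $E$ with $V_\mu\subseteq M_E=\mathrm{Ult}(V,E)$. When $\mu$ is singular, the witness is *good* if $\mu$ is singular in $M_E$, and *bad* otherwise. Cody asked whether a good witness exists whenever a witness does. Write $\alpha^*$ for the least inaccessible cardinal above $\alpha$.

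### Previous results

Friedman and Honzik observed that bad witnesses exist if $\kappa$ is $\nu$-strong for some inaccessible $\nu>\kappa$ (see [1, §2.1]). Apter, Cummings and Hamkins [1] proved three results.

1. A bad witness yields a normal measure on $\kappa$ concentrating on the $\alpha$ that are strong up to $\alpha^*$.
2. A good witness exists if $\kappa$ is $\nu$-strong for some cardinal $\nu>\mu$.
3. It is consistent that $\mu$ is singular and there is exactly one witness, which can be arranged to be either good or bad.

The third result answers Cody's question and takes most of the work. Its proof imports four results about $L[\vec E]$ from Mitchell [4]: the comparison lemma, the theorem on $\phi$-minimal models, GCH, and the maximality lemma, which says that every extender fitting on the sequence is already on it. It then runs two further comparisons, one of which needs an argument about indiscernibles. A more general classification of strong extenders is due to Steel and Schlutzenberg [5, §2], using fine structure and phalanx iterations. I know of no earlier proof of the third result simpler than that of [1].

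### Results

**Theorem A.** *Let $\kappa<\mu=|V_\mu|$ with $\mu$ singular.*

1. *If there is a bad witness, then some normal measure on $\kappa$ concentrates on the $\alpha$ that are $\gamma$-strong for all $\gamma<\alpha^*$.*
2. *There is a good witness if and only if there is an extender embedding $j:V\to M$ with critical point $\kappa$ such that $\mu<j(\kappa)$, $V_\mu\subseteq M$, and $\mu$ is singular in $M$. In particular, there is one if $\kappa$ is $(\mu+1)$-strong.*

**Theorem B.** *Suppose that $E$ is a witness for some pair $(\kappa_0,\mu_0)$.*

1. *In some inner model there is a pair $(\kappa,\mu)$, with $\mu$ singular, that has exactly one witness, and this witness is good.*
2. *If $\mu_0$ is regular in $M_E$, the same holds with "bad" in place of "good".*

These theorems contain all three results of [1]. Both hypotheses in Theorem B are optimal, since each holds in the model it produces. A small variation answers the second open question of [1].

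**Theorem C.** *If some $\kappa_0$ is $(\nu+1)$-strong for an inaccessible $\nu>\kappa_0$, then in some inner model there is a pair $(\kappa,\mu)$, with $\mu$ singular, that has exactly two witnesses, one good and one bad.*

### What is simpler

Three observations shorten the proof of uniqueness.

* **The identity $j(X)\cap\kappa=X$, for $X\subseteq\kappa$, determines the first step of the comparison.** This identifies an arbitrary extender directly. It replaces the imported maximality lemma and the inductions that [1] bases on it.
* **If the sequence stops at $\kappa$, Skolem hulls collapse it to initial segments of itself.** This removes the second comparison, the indiscernibles and GCH.
* **The pair $(\kappa,\mu)$ can be minimized once, at the start.** This choice makes the comparison end in a common model and also makes $\mu$ singular. No further change of model is needed.

Coherent sequences, comparison, and the use of minimality and definability to make embeddings commute are ideas of Kunen [3] and Mitchell [4]. Lemma 4 below is a form of Mitchell's maximality lemma. What is new is the shorter route through these ideas, together with Theorem C and the criterion in Theorem A(2).

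## 2. Facts about extenders

Let $j:V\to M$ be elementary, with $M$ transitive and critical point $\kappa$, and let $\kappa<\lambda\le j(\kappa)$. The $(\kappa,\lambda)$-extender *derived from* $j$ is
$$F=\{(a,X): a\in[\lambda]^{<\omega},\ X\subseteq[\kappa]^{<\omega},\ a\in j(X)\}.$$
Its *length* is $\lambda$. All extenders in this paper are of this kind. We write $j_F:V\to M_F$ for the ultrapower map, from which $F$ is also derived. The cardinal $\kappa$ is *$\alpha$-strong* if some such $F$ has $\alpha<j_F(\kappa)$ and $V_\alpha\subseteq M_F$.

A *model* is a transitive set or class satisfying a sufficiently large finite part of ZFC. We use the following standard facts; see [2, §26] and [6].

**(F1)** With $j$ and $F$ as above, there is an elementary *factor map* $k:M_F\to M$ with $k\circ j_F=j$ and $k\restriction\lambda=\mathrm{id}$. Hence $k$ fixes every ordinal $\le\lambda$ in its range. If $V_\alpha\subseteq M$ and $|V_\alpha|^M\le\lambda$, then $V_\alpha\subseteq M_F$.

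**(F2)** A model that includes $V_{\kappa+1}$ and contains $F$ is correct about whether $F$ is a $(\kappa,\lambda)$-extender. It computes $j_F\restriction V_{\kappa+1}$ correctly, and in particular $j_F(V_\kappa)$. (Well-foundedness can be tested on functions into $\kappa^+$, and these are coded in $V_{\kappa+1}$.) The target of any embedding of $V$ with critical point $\kappa$ includes $V_{\kappa+1}$.

**(F3)** If $j:V\to M$ has critical point $\kappa$ and $F\in M$ is a $(\kappa,\lambda)$-extender with $\lambda<j(\kappa)$, then $j_F(\kappa)<j(\kappa)$. This follows from (F2), since $j(\kappa)$ is inaccessible in $M$. In particular, $F\notin M_F$ whenever $F$ has length less than $j_F(\kappa)$.

**(F4)** Every linear iteration of $V$ has well-founded models. Here each step takes the ultrapower of the current model by one of its own extenders, and direct limits are taken at limit stages.

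## 3. Proof of Theorem A

If $E$ is a witness, its restrictions to lengths below $\mu$ lie in $V_\mu\subseteq M_E$. By (F1) and (F2),
$$M_E\models\text{“for each }\alpha<\mu,\ \kappa\text{ is }\alpha\text{-strong via an extender of length}<\mu\text{”.}\tag{1}$$

**Part 1.** If $E$ is bad, then $(\kappa^*)^{M_E}\le\mu$. By (1), the normal measure derived from $j_E$ is as required.

**Part 2.** The ultrapower map of a good witness is such an embedding. Conversely, choose such an embedding $j:V\to M$ with $j(\kappa)$ least. Its derived $(\kappa,\mu)$-extender $E$ is a witness. Let $k:M_E\to M$ be the factor map. If $k(\mu)=\mu$, then $E$ is good.

Suppose instead that $\mu<k(\mu)$. We have $k(\mu)\le j(\kappa)$, so applying $k$ to (1) gives an extender $F\in M$ of length less than $j(\kappa)$ that makes $\kappa$ $(\mu+1)$-strong in $M$. By (F2), $V_{\mu+1}^M\subseteq M_F$. Thus $M_F$ includes $V_\mu$ and sees that $\mu$ is singular. But $\mu<j_F(\kappa)<j(\kappa)$ by (F3), contradicting the choice of $j$. ∎

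## 4. The model

Consider a set-sized array $\vec E=\langle E(\delta,\beta):\beta<o(\delta)\rangle$, with its indices $(\delta,\beta)$ ordered lexicographically. Its *column* at $\delta$ is $\langle E(\delta,\beta):\beta<o(\delta)\rangle$ for that fixed $\delta$. We write $\vec E\restriction\delta$ for the part consisting of the columns below $\delta$.

The array is a *coherent sequence* if the following hold whenever $\beta<o(\delta)$.

* **(C1)** $E(\delta,\beta)$ is a $(\delta,\delta+1+\beta)$-extender.
* **(C2)** $o(\gamma)<\delta$ for all $\gamma<\delta$.
* **(C3)** The column of $j_{E(\delta,\beta)}(\vec E\restriction\delta)$ at $\delta$ is $\langle E(\delta,\eta):\eta<\beta\rangle$.

Initial segments of coherent sequences are coherent. If $o(\delta)>0$, then by (C2) every earlier column lies in $V_\delta$, so embeddings with critical point $\delta$ fix it. Also, (C2) and (C3) give $\delta+1+\beta<j_{E(\delta,\beta)}(\delta)$.

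A coherent sequence has **type G** with *parameters* $(\kappa,\mu)$ if its last index is $(\kappa,\mu)$ and $\kappa<\mu=|V_\mu|$. It has **type B** if, in addition, $\mu$ is regular in $M_{E(\kappa,\mu)}$. Note that $\kappa+1+\mu=\mu$.

The proofs in [1] start by assuming sequences that have initial segments of these types. Lemma 2 obtains such sequences from the hypotheses of Theorem B. We first record an observation that is used twice.

**Lemma 1.** *Let $k:P\to P'$ be an elementary embedding of models that is the identity on $\delta+1+\beta$. Suppose that $c\in P$ is a column at $\delta$ and $k(c)$ has length $\beta$. Then $c$ has length $\beta$, and $c(\eta)=k(c)(\eta)\cap P$ for all $\eta<\beta$.*

*Proof.* The length of $c$ is at most $\beta$, and a smaller length would be fixed by $k$. Moreover, $k$ fixes each $\eta<\beta$ and each pair $(a,X)\in P$ with $a\in[\delta+1+\eta]^{<\omega}$ and $X\subseteq[\delta]^{<\omega}$. ∎

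**Lemma 2.** *If $E$ is a witness for $(\kappa,\mu)$, there is a sequence of type G. If $\mu$ is regular in $M_E$, there is one of type B.*

*Proof.* Build a coherent sequence $\vec D$ with columns below $\kappa$ by recursion. At each $\delta<\kappa$, keep appending extenders for as long as this is possible subject to (C1)–(C3) and $o(\delta)\le\delta^*$. Since $\kappa$ is a limit of inaccessibles, $o(\delta)<\kappa$.

Write $j:V\to M$ for $j_E$. Let $c$ be the column of $j(\vec D)$ at $\kappa$, and let $\beta\le(\kappa^*)^M$ be its length. By (F2), $\vec D$ followed by $c$ is coherent in $V$.

Derive the $(\kappa,\kappa+1+\beta)$-extender $F$ from $j$, with factor map $k$. By Lemma 1, the column of $j_F(\vec D)$ at $\kappa$ is also $c$, and $k(\beta)=\beta$. So appending $F$ gives a coherent sequence with last index $(\kappa,\beta)$.

Put $\lambda=\min(\mu,(\kappa^*)^M)$. Since $V_\mu\subseteq M$, we have $\lambda=|V_\lambda|$. If $\beta<\lambda$, then $F\in V_\mu\subseteq M$, and $c$ could be extended in $M$. This contradicts the construction of $j(\vec D)$. So $\beta\ge\lambda$, and cutting the sequence after $(\kappa,\lambda)$ gives type G.

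If $\mu$ is regular in $M$, then $\beta=\lambda=(\kappa^*)^M$. Since $k(\beta)=\beta$, this ordinal is regular in $M_F$, and the sequence has type B. ∎

Let $L[\vec E]$ be the class constructed from the predicate $\{(\delta,\beta,a,X):(a,X)\in E(\delta,\beta)\}$.

**Lemma 3.** *Let $\vec E$ have type G or B, and let $W=L[\vec E]$. In $W$, the sequence $\vec E^W=\langle E(\delta,\beta)\cap W\rangle$ has the same type and parameters.*

*Proof.* As always in relative constructibility, $\vec E^W\in W=L[\vec E^W]$. Let $F=E(\delta,\beta)$. The map $k([a,f])=j_F(f)(a)$ embeds $\mathrm{Ult}(W,F\cap W)$ elementarily into $j_F(W)$ and is the identity on $\delta+1+\beta$. So $F\cap W$ is an extender in $W$. Lemma 1 gives (C3), and (C2) is unchanged.

The equation $\mu=|V_\mu|$ passes to inner models. For $F=E(\kappa,\mu)$, Lemma 1 also gives $k(\mu)=\mu$. Hence if $\mu$ is regular in $M_F$, it is regular in $j_F(W)$, and so in $\mathrm{Ult}(W,F\cap W)$. ∎

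Fix one of the two types, and suppose that a sequence of that type exists. Let $(\kappa,\mu)$ be lexicographically least such that some $L[A]$, with $A$ a set, has a sequence of that type with parameters $(\kappa,\mu)$. Such a pair exists by Lemma 3. Applying Lemma 3 inside this $L[A]$ gives an inner model of the following first-order statement about $\vec E$.

> **(Min)** $V=L[\vec E]$, where $\vec E$ has the chosen type and parameters $(\kappa,\mu)$. No $L[A]$, with $A$ a set, has a sequence of that type with lexicographically smaller parameters.

**From now on we work in this model.** Write $E_\beta=E(\kappa,\beta)$.

## 5. The comparison

**Lemma 4.** *Let $F$ be any extender with critical point $\kappa$, and put $\beta=j_F(o\restriction\kappa)(\kappa)$. Then $\beta<o(\kappa)$, the extender $E_\beta$ is derived from $j_F$, and $E_\beta\notin M_F$.*

*Proof.* We define two iterations $\langle M^e_\alpha,i^e_{\alpha\xi}\rangle$, for $e=0,1$, starting from $M^0_0=V$ and $M^1_0=M_F$. Each model carries its image of $\vec E$.

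At stage $\alpha$, call an index a *disagreement* if either

* it occurs in just one of the two sequences, or
* it occurs in both, and the two extenders differ on a pair $(a,X)$ that belongs to both models.

Stop if the domain of one of the sequences lies entirely before every disagreement. Otherwise let $(\delta_\alpha,\eta_\alpha)$ be the least disagreement. Then $\delta_\alpha$ is at most the last critical point of each sequence. Each side that has an extender with this index *moves*, by taking the ultrapower by it. A side with no such extender stays as it is. Take direct limits at limit stages. All the models are well-founded by (F4).

Put $\ell_\alpha=\delta_\alpha+1+\eta_\alpha$. By (C3), both columns at $\delta_\alpha$ have length $\eta_\alpha$ after step $\alpha$. The step changes neither the earlier entries nor the subsets of $\delta_\alpha$ in either model. So no disagreement remains in the columns up to and including $\delta_\alpha$.

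By induction and (C2), this agreement persists, and every later critical point exceeds both $\delta_\alpha$ and $\eta_\alpha$. Critical points are inaccessible in their models. Therefore
$$\text{the }\delta_\alpha\text{ strictly increase, and }i^e_{\alpha+1,\xi}\text{ fixes every ordinal}\le\ell_\alpha+\omega.\tag{2}$$
It follows that an extender used on side $e$ at stage $\alpha$ is derived from $i^e_{\alpha\xi}$ for every $\xi>\alpha$. In particular, **if both sides move at stage $\alpha$**, then some $X\subseteq[\delta_\alpha]^{<\omega}$ in $M^0_\alpha\cap M^1_\alpha$ satisfies
$$i^0_{\alpha\xi}(X)\cap[\ell_\alpha]^{<\omega}\ne i^1_{\alpha\xi}(X)\cap[\ell_\alpha]^{<\omega}\quad\text{for all }\xi>\alpha.\tag{3}$$

*Step 1: the process stops.* Choose a regular $\rho$ with $\vec E\in H_\rho$, and let $Q^e_\alpha$ be the image of $H_\rho$ in $M^e_\alpha$. Let $\theta$ be regular and greater than $|Q^0_0|$ and $|Q^1_0|$. When side $e$ moves, each element of $Q^e_{\alpha+1}$ has the form $[a,f]$ with $a,f\in Q^e_\alpha$. So by induction $|Q^e_\alpha|<\theta$ for all $\alpha<\theta$.

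Suppose that the process reaches stage $\theta$. Since $\delta_\alpha\ge\alpha$, the last critical point of each sequence is then at least $\theta$. Hence $\theta\in Q^e_\theta$ for both $e$. The sets $R^e_\alpha=i^e_{\alpha\theta}[Q^e_\alpha]$, for $\alpha<\theta$, form a continuous increasing chain of sets of size less than $\theta$, with union $Q^e_\theta$. Closing off, we find $\alpha<\theta$ such that

* $R^e_\alpha\cap(\theta+1)=\alpha\cup\{\theta\}$ for both $e$, and
* distinct subsets of $[\theta]^{<\omega}$ in $R^0_\alpha\cup R^1_\alpha$ already differ on $[\alpha]^{<\omega}$.

By the first property, both maps $i^e_{\alpha\theta}$ have critical point $\alpha$ and send it to $\theta$. Since $\delta_\xi>\alpha$ for $\xi>\alpha$, both sides move at stage $\alpha$, and $\delta_\alpha=\alpha$. If $X\subseteq[\alpha]^{<\omega}$ lies in both models, then its two images both restrict to $X$. By the second property they are equal. This contradicts (3).

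Let $i_0:V\to N_0$ and $i_1:M_F\to N_1$ be the final maps, and let $\vec E^0,\vec E^1$ be the final sequences.

*Step 2: $N_0=N_1$ and $\vec E^0=\vec E^1$.* For some $e$, the domain $D$ of $\vec E^e$ is an initial segment of the domain of $\vec E^{1-e}$, and the predicates for $\vec E^e$ and $\vec E^{1-e}\restriction D$ agree on $N_0\cap N_1$. By induction they construct the same levels, since each level constructed by both lies in $N_0\cap N_1$. Thus
$$N_e=L[\vec E^{1-e}\restriction D].$$
By (Min) in $N_{1-e}$, the segment $D$ cannot be proper. So the two models coincide, and hence so do the two sequences.

*Step 3: $i_0(X)=i_1(j_F(X))$ for all $X\subseteq[\kappa]^{<\omega}$.* The construction so far applies to every $F$ with critical point $\kappa$, and it is uniformly definable from $\vec E$ and $F$. Suppose that the equation fails for some pair $(F,X)$, and take the least such pair in the canonical well-order of $L[\vec E]$. Then $X$ is definable from $\vec E$.

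For this $F$, Step 2 shows that $i_0$ and $i_1\circ j_F$ are elementary maps into the same model that agree on $\vec E$. So they agree on $X$, a contradiction.

*Step 4: only side 0 moves at stage 0.* The sequences $\vec E$ and $j_F(\vec E)$ have the same columns below $\kappa$, so all critical points used are at least $\kappa$. By Step 2, $i_0(\kappa)=i_1(j_F(\kappa))>\kappa$. Hence side 0 moves at stage 0, and $\delta_0=\kappa$.

For $X\subseteq[\kappa]^{<\omega}$ we have $X=j_F(X)\cap[\kappa]^{<\omega}$. Applying $i_1$ and using Step 3 gives
$$i_1(X)=i_0(X)\cap[i_1(\kappa)]^{<\omega}.$$
If side 1 also moved at stage 0, then $i_1(\kappa)\ge\ell_0$, and this equation would contradict (3).

*Conclusion.* Since side 1 does not move at stage 0, its column at $\kappa$ has length $\eta_0$. So $\beta=\eta_0<o(\kappa)$, and side 0 uses $E_\beta$. By (2), $i_1$ fixes every $a\in[\ell_0]^{<\omega}$. For such $a$,
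$$a\in j_F(X)\iff a\in i_1(j_F(X))=i_0(X)\iff(a,X)\in E_\beta.$$
Thus $E_\beta$ is derived from $j_F$.

Finally, (2) shows that $M_F$, $N_0$ and $M_{E_\beta}$ have the same sets of rank less than $\ell_0+\omega$. The extender $E_\beta$ has such a rank, and $E_\beta\notin M_{E_\beta}$ by (F3). So $E_\beta\notin M_F$. ∎

## 6. Proof of Theorem B

**Lemma 5.** *Let $\pi:H\to P$ be an elementary embedding of models, with $V_{\kappa+1}\subseteq\operatorname{ran}\pi$. If $\pi(F)=E_{\pi(\beta)}$, then $F=E_\beta$.*

*Proof.* The map $\pi$ is the identity on $V_{\kappa+1}$, so it fixes $\kappa$ and $o\restriction\kappa$. By elementarity and (F2), $F$ is a $(\kappa,\kappa+1+\beta)$-extender with $j_F(o\restriction\kappa)(\kappa)=\beta$. Now apply Lemma 4. ∎

**Lemma 6.** *The witnesses for $(\kappa,\mu)$ are exactly the restrictions $E_\beta\restriction\mu$ with $\mu\le\beta<o(\kappa)$.*

*Proof.* Let $F$ be a witness, and take $\beta$ from Lemma 4. Since $E_\beta\notin M_F$ and $V_\mu\subseteq M_F$, we have $\beta\ge\mu$. Both $F$ and $E_\beta$ are derived from $j_F$, so $F=E_\beta\restriction\mu$.

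Conversely, let $\mu\le\beta<o(\kappa)$. By (F1), it suffices to show that $V_\alpha\subseteq M_{E_\beta}$ whenever $\kappa<\alpha<\mu$. Take a sufficiently large model $L_\theta[\vec E]$ and an elementary submodel of size less than $\mu$ that includes $V_\alpha\cup\{\vec E\}$. Its transitive collapse has the form $H=L_{\bar\theta}[\vec D]$, where $\vec D$ is the collapse of $\vec E$. We have $V_\alpha\subseteq H$.

The sequence $\vec D$ agrees with $\vec E$ below $\kappa$ and has no entries above $\kappa$. By Lemma 5, its column at $\kappa$ is $\langle E_\eta:\eta<\tau\rangle$ for some $\tau$, and $\tau<\mu$ because $|H|<\mu$. So $\vec D\in M_{E_\beta}$ by (C3). Hence
$$V_\alpha\subseteq L_{\bar\theta}[\vec D]\subseteq M_{E_\beta}.\qquad∎$$

In both types $o(\kappa)=\mu+1$. **So $E_\mu$ is the unique witness for $(\kappa,\mu)$.** It remains to examine the cofinality of $\mu$.

**Type G.** By (Min), no $\lambda$ strictly between $\kappa$ and $\mu$ satisfies $\lambda=|V_\lambda|$, since we could cut $\vec E$ after $(\kappa,\lambda)$. Hence $\mu=\sup_n\lambda_n$, where $\lambda_0=\kappa+1$ and $\lambda_{n+1}=|V_{\lambda_n}|$. The model $M_{E_\mu}$ includes $V_\mu$, so it computes the same sequence. Thus $\mu$ has cofinality $\omega$ in both $V$ and $M_{E_\mu}$, and the witness is good.

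**Type B.** By definition, $\mu$ is regular in $M_{E_\mu}$. Suppose that it is also regular in $V$, and hence inaccessible. Take an elementary submodel $Y$ of a sufficiently large model $V_\theta$ such that
$$V_{\kappa+1}\cup\{\mu,E_\mu\}\subseteq Y\qquad\text{and}\qquad Y\cap\mu=\lambda=|V_\lambda|<\mu.$$
The collapse of $Y$ sends $\mu$ to $\lambda$, so by Lemma 5 it sends $E_\mu$ to $E_\lambda$. By elementarity and (F2), $\lambda$ is regular in $M_{E_\lambda}$. Cutting $\vec E$ after $(\kappa,\lambda)$ now gives a sequence of type B, contradicting (Min). So $\mu$ is singular, and the witness is bad.

Together with Lemma 2, this proves Theorem B. ∎

## 7. Proof of Theorem C

Say that a coherent sequence has **type T** with parameters $(\kappa,\mu)$ if it consists of a sequence of type B with those parameters followed by one more extender, $E(\kappa,\mu+1)$.

Such a sequence exists under the hypothesis of Theorem C. We may assume that $\nu=\kappa_0^*$. Run the construction of Lemma 2 with the bound $o(\delta)\le\delta^*+1$, using a $(\nu+1)$-strong embedding $j:V\to M$. If the length $\beta$ of the column at $\kappa_0$ were at most $\nu$, the derived extender would be a subset of $V_\nu$. It would then belong to $M$ and extend the column there. So $\beta=\nu+1$, and appending the derived extender gives type T.

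The proof of Lemma 3 applies unchanged to type T, so we may assume (Min) for this type. The proofs of Lemmas 4–6 also apply unchanged. Thus the witnesses are exactly $E_\mu$ and $F=E_{\mu+1}\restriction\mu$.

Let $M=M_{E_{\mu+1}}$. It includes $V_\mu$ and contains $E_\mu$. Suppose that $\mu$ is regular in $M$. Then we can choose the submodel $Y$ of the type B argument inside $M$, as a submodel of $V_\theta^M$. As before, Lemma 5 gives $\lambda=|V_\lambda|$ between $\kappa$ and $\mu$ that is regular in $M_{E_\lambda}$. Cutting $\vec E$ after $(\kappa,\lambda+1)$ contradicts (Min). So $\mu$ is singular in $M$, and hence in $V$. Therefore $E_\mu$ is bad.

The range of the factor map $k:M_F\to M$ contains $j_{E_{\mu+1}}(o\restriction\kappa)(\kappa)=\mu+1$, and so it contains $\mu$. By (F1), $k(\mu)=\mu$. Hence $\mu$ is singular in $M_F$, and $F$ is good. ∎
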